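# Proof of chiral order in the S = 1/2 Josephson-junction ladder with half a flux quantum per plaquette

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiral order in the fully frustrated ladder of hard-core bosons is studied analytically. Exact diagonalization had suggested that this order requires a repulsive interchain interaction. We prove chiral long-range order at half filling in two open regions of couplings. Together they contain attractive, vanishing and repulsive interchain interactions. Near the point of decoupled ferromagnetic chains, the chiral region is asymptotically the wedge $|V_\perp-t_\perp^2/4|<2(1-V_\parallel)$. We find the leading value of the order parameter and show that the scaled domain-wall energy diverges linearly with the system size. At irrational fillings, the chiral order is proved to coexist with gapless excitations. The proof is a rigorous finite-size-scaling argument and needs neither a spectral gap nor reflection positivity.

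## 1 Introduction

Nersesyan, Gogolin and Eßler [1] predicted that a frustrated easy-plane chain can break its chiral symmetry while its $XY$ mode stays critical. Nishiyama [2] tested this scenario on the $S=1/2$ ladder
$$
\mathcal H=\sum_{i=1}^L\Big[(\mathbf S_{1i}\!\cdot\!\mathbf S_{1,i+1})_{xy}-(\mathbf S_{2i}\!\cdot\!\mathbf S_{2,i+1})_{xy}-t_\perp X_i-V_\parallel\sum_{l=1,2}S^z_{li}S^z_{l,i+1}-V_\perp S^z_{1i}S^z_{2i}\Big].\tag{1}
$$
Here $(\mathbf S\cdot\mathbf S')_{xy}=S^xS'^x+S^yS'^y$, $X_i=(\mathbf S_{1i}\cdot\mathbf S_{2i})_{xy}$, and the boundary condition is periodic. With $n_{li}=S^z_{li}+1/2$, the model describes $N=\sum n_{li}$ hard-core bosons in a flux $\pi$ per plaquette. Positive $V$ is attractive. The chiral order parameter is the staggered rung current
$$
M=\sum_i(-1)^i\kappa_i,\qquad \kappa_i=[\mathbf S_{1i}\times\mathbf S_{2i}]_z .
$$
From data for $L\le16$ and $N=L$, Ref. [2] concluded that chiral order needs both $V_\parallel>0$ and $V_\perp<0$.

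Vortex lattices on ladders have since been studied by bosonization [3] and found numerically for soft-core bosons [4,5]. None was found for hard-core bosons without further interactions [6]. A recent study with repulsive neighbor interactions finds staggered currents only for three or more legs [7]. To our knowledge, chiral order has not been proved for the model (1).

We parametrize the couplings by
$$
t_\perp=2\tan\gamma,\qquad V_\parallel=\cos\gamma-\varepsilon\alpha,\qquad V_\perp=t_\perp\sin\gamma-\varepsilon\beta ,
$$
and consider small $\varepsilon>0$ in two regimes.

- **Regime I:** $0<\gamma<\pi/2$ is arbitrary and $2\alpha+\beta>0$.
- **Regime II:** $\varepsilon=\gamma^2$, $\;2\alpha+\beta>0$ and $2+2\alpha-\beta>0$.

In regime I the interchain interaction is attractive. To leading order, the two inequalities of regime II read
$$
|V_\perp-t_\perp^2/4|<2(1-V_\parallel).\tag{2}
$$
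This wedge contains couplings with $V_\perp>0$, $V_\perp=0$ and $V_\perp<0$. We prove chiral order in both regimes, so interchain repulsion is not necessary.

Some ingredients have precedents. At $\varepsilon=0$ the model has helical product eigenstates. These are instances of the known rules for such states [8,9], and Batista [10] found analogous ground states on the zigzag chain. Our task is to show that the order survives away from that curve, where the ground state is not known. The quantum Peierls argument of Ref. [11] handles gapless magnets whose domain walls are extended objects, which is not the case on a ladder. We instead bound the domain-wall energy at one length scale and carry the bound to all larger scales by IMS localization [12]. We also use the moving-particle estimate of exclusion processes [13], the quantum de Finetti theorem [14] and the Lieb-Schultz-Mattis twist [15].

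Section 2 states and proves the results. Section 3 summarizes them and their limits.

## 2 Analytical results

Let $E(L,N)$ be the lowest energy with $N$ bosons. For odd $L$, the domain-wall energy of Ref. [2] is
$$
\Delta E(L)=E(L,L)-\frac{L}{L+1}E(L+1,L+1).
$$

**Theorem.** *Fix $\tau>0$ and a compact set of parameters $(\gamma,\alpha,\beta)$ in regime I, or $(\alpha,\beta)$ in regime II. For all sufficiently small $\varepsilon$, and then all sufficiently large $L$, the following hold.*

*(a) Let $L$ be even and $N=L$. In every ground state,*
$$
\mathrm{Prob}\Big(\Big|\frac{|M|}{L}-\frac{\cos\gamma}{4}\Big|>\tau\Big)=O(1/L).
$$

*(b) For odd $L$, $\Delta E(L)\ge c\sqrt\varepsilon$, with $c>0$ independent of $\tau$, $\varepsilon$ and $L$.*

*(c) For even $L$, $E(L,L+1)+E(L,L-1)-2E(L,L)\le\tau\sqrt\varepsilon$.*

*(d) Let $\rho_0$ lie in a fixed compact subset of $(0,1)$. For even $L$ there are numbers $N_L$, with $N_L/2L\to\rho_0$, such that (a) holds for $N=N_L$ with $1/4$ replaced by $\rho_0(1-\rho_0)$. If $\rho_0$ is irrational, then for every $J$ and all large $L$ this sector has at least $J$ levels within $CJ^2/L$ of its lowest one.*

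*Conversely:*

*(e) Fix parameters for which one of the inequalities on $(\alpha,\beta)$ defining the regime is strictly reversed. Then the half-filled ground states with even $L$ satisfy $\lim_{\varepsilon\to0}\limsup_{L\to\infty}\langle M^2\rangle/L^2=0$.*

The proof uses a large integer $K$ and a small number $\theta$. Parameters are chosen in the order $\tau,K,\theta,\varepsilon,L$. The constants $C,c>0$ depend on none of these, except as shown by a subscript. The symbol $o(1)$ refers to $\varepsilon\to0$ at fixed $\theta$.

### 2.1 A solvable curve

At $\varepsilon=0$, $\mathcal H$ equals $\sum_ip_i$ up to a constant, where
$$
\begin{aligned}
p_i={}&(\mathbf S_{1i}\!\cdot\!\mathbf S_{1,i+1})_{xy}-(\mathbf S_{2i}\!\cdot\!\mathbf S_{2,i+1})_{xy}-\tan\gamma\,(X_i+X_{i+1})\\
&+\cos\gamma\sum_l\big(\tfrac14-S^z_{li}S^z_{l,i+1}\big)+\tan\gamma\sin\gamma\sum_{k=i,i+1}\big(\tfrac14-S^z_{1k}S^z_{2k}\big).
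\end{aligned}
$$
Put $\vartheta_{1i}=(-1)^i(\pi-\gamma)/2$ and $\vartheta_{2i}=(-1)^i\gamma/2$. Let $F=\prod_x2S_x^x$ be the spin flip, where $x$ runs over sites.

**Lemma 1.** *We have $p_i\ge0$. On an open ladder with at least two rungs, the kernel of $\sum p_i$ is spanned by*
$$
\bigotimes_x\big(|0\rangle+ze^{is\vartheta_x}|1\rangle\big),\qquad z\in\mathbb C,\quad s=\pm.\tag{3}
$$

*Proof.* Label the sites of a plaquette $1,2$ on the first leg and $3,4$ on the second, with $1,3$ on the even rung. We diagonalize $p_i\cos\gamma$.

It vanishes on the empty state. With one boson it equals $(1+T)/2$, where $T$ is symmetric with
$$
T_{12}=-T_{34}=\cos\gamma,\qquad T_{13}=T_{24}=-\sin\gamma .
$$
Since $T^2=1$ and $\mathrm{tr}\,T=0$, there are two null vectors. Substitution shows that they are $(e^{\pm i\vartheta_x})_x$.

With two bosons, $|12\rangle-|34\rangle$ and $|13\rangle+|24\rangle$ have eigenvalues $\sin^2\gamma$ and $\cos^2\gamma$. On the pairs
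$$
(b_1,b_2)=(|12\rangle+|34\rangle,\ |14\rangle+|23\rangle),\qquad (b_3,b_4)=(|13\rangle-|24\rangle,\ |23\rangle-|14\rangle),
$$
the matrices are
$$
\begin{pmatrix}\sin^2\gamma&-\sin\gamma\\-\sin\gamma&1\end{pmatrix},\qquad\begin{pmatrix}\cos^2\gamma&\cos\gamma\\\cos\gamma&1\end{pmatrix}.
$$
Both are positive semidefinite of rank one. The null vectors $b_1+b_2\sin\gamma\pm i(b_3-b_4\cos\gamma)$ are the two-boson components of (3). The other sectors follow by applying $F$. This proves the lemma for one plaquette.

On each rung use the basis $0,+,-,2$, where $|s\rangle=e^{is\vartheta_{1i}}|10\rangle+e^{is\vartheta_{2i}}|01\rangle$. The kernel of $p_i$ is then spanned by
$$
|00\rangle,\quad|22\rangle,\quad|s0\rangle+|0s\rangle,\quad|s2\rangle-|2s\rangle,\quad|ss\rangle+is(-1)^i(|20\rangle-|02\rangle).
$$
In a null vector of the whole ladder, a symbol $\pm$ can therefore pass a $0$ or a $2$, changing the amplitude by at most a sign. A configuration containing both $+$ and $-$ has zero amplitude, because two such symbols can be made adjacent. If a configuration contains both $0$ and $2$, two such symbols can be made adjacent and replaced by $++$ or $--$.

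At fixed $N$, all amplitudes are thus determined by at most two numbers. The states (3) supply two independent null vectors in every sector except the empty and full ones. ∎

### 2.2 Cells and coherent states

Fix a reference density $\rho$ in a compact subset of $(0,1)$. It equals $1/2$ except in the proof of (d). Put $\zeta_x=n_x-\rho$ and
$$
v_i=\alpha\sum_l\zeta_{li}\zeta_{l,i+1}+\frac\beta2\sum_{k=i,i+1}\zeta_{1k}\zeta_{2k}.
$$
Then $\mathcal H$ differs from $\sum_i(p_i+\varepsilon v_i)$ by terms linear in $L$ and $N$. The term in $N$ is absent for $\rho=1/2$.

The $j$-th *cell* consists of rungs $2j$ and $2j+1$. Define the two-cell operator $q_j=\frac12p_{2j}+p_{2j+1}+\frac12p_{2j+2}$, and define $\hat v_j$ likewise from $v_i$. For an operator $A$ on $k$ cells and a one-cell density matrix $\xi$, write $A(\xi)=\mathrm{tr}(A\xi^{\otimes k})$.

A *sheet* is a number-conserving one-cell unitary $u$, together with a division of the four spins into classes. Its *coherent states* are obtained by applying $u$ to product states in which all spins of a class point the same way. Their $n$-fold tensor powers span a space $\mathcal G^n_s$, where $s$ labels the sheet. In the frame $u$, this is the space symmetric under spin permutations within each class.

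- Regime I has two sheets, $u_\pm=\prod_xe^{\pm i\vartheta_xn_x}$, each with one class.
- Regime II has one sheet, whose classes are the two legs. Its unitary is $u=(-1)^{n_{1,2j+1}}\exp[\gamma(D\Pi_1-\Pi_1D)]$. Here $D=X_{2j}-X_{2j+1}$, and $\Pi_1$ projects onto the cell states symmetric on each leg.

Let $\mathcal G^n=\sum_s\mathcal G_s^n$. In regime I, let $R_s$ project onto the orthogonal complement of $\mathcal G^1_{-s}$.

**Lemma 2.** *One can write $q_j+\varepsilon\hat v_j=h_j+\varepsilon w_j$, with $h$ and $w$ real, uniformly bounded and number conserving. They commute with $F$ if $\rho=1/2$. Moreover:*

*(i) $h\ge0$, and the kernel of $\sum h_j$ on $n\ge2$ cells is $\mathcal G^n$.*

*(ii) $h(\xi)=0$ only if $\xi$ is a coherent state.*

*(iii) On coherent states $w(\xi)=W(\xi)+o(1)$, where*
$$
W=2(2\alpha+\beta)\zeta_+^2\quad\text{(I)},\qquad W=2(2\alpha+\beta)\zeta_+^2+2(2+2\alpha-\beta)\zeta_-^2+4X^2\quad\text{(II)}.\tag{4}
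$$
*Here $\zeta_\pm=\langle\zeta_{1i}\pm\zeta_{2i}\rangle/2$ and $X=\langle X_i\rangle$ are evaluated in the frame $u$.*

*Proof.* In regime I take $h=q$ and $w=\hat v$. Then (i) is Lemma 1, and (iii) is immediate.

In regime II, the sign factor in $u$ transforms $p_i$ into
$$
p_i^0-\gamma D_i+\gamma^2p_i^{(2)}+O(\gamma^3),
$$
where
$$
p_i^0=\sum_l\big(\tfrac14-\mathbf S_{li}\!\cdot\!\mathbf S_{l,i+1}\big),\qquad D_i=(-1)^i(X_i-X_{i+1}),
$$
$$
p_i^{(2)}=-\tfrac12\sum_l\big(\tfrac14-S^z_{li}S^z_{l,i+1}\big)+\sum_{k=i,i+1}\big(\tfrac14-S^z_{1k}S^z_{2k}\big).
$$
Let $\Psi_0$ be a two-cell vector symmetric on each leg. The exponential in $u$ maps it to
$$
\Psi=\Psi_0+\gamma\sum_k(-1)^kX_k\Psi_0+O(\gamma^2).
$$
The vector $D_i\Psi_0$ is odd under exchange of rungs $i$ and $i+1$. Exactly one leg bond is thus a singlet, so $p_i^0D_i\Psi_0=D_i\Psi_0$. The first-order terms cancel, and $p_i\Psi=O(\gamma^2)$.

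For coherent $\Psi_0$, put $z_l=\langle S^z_{li}\rangle$. Using $X_i^2=\frac18-\frac12S^z_{1i}S^z_{2i}$, we obtain
$$
\gamma^{-2}\langle\Psi|p_i|\Psi\rangle=\langle p_i^{(2)}\rangle-\langle D_i^2\rangle+O(\gamma)=\tfrac12(z_1-z_2)^2+2X^2+O(\gamma).
$$
Let $P$ project onto $\mathcal G^2$. Set $h=(1-P)q(1-P)$ and $w=\hat v+(q-h)/\gamma^2$. Since $qP=O(\gamma^2)$, $w$ is bounded, and the last display gives (iii). At $\gamma=0$ the kernel of $q$ is $\mathcal G^2$. Continuity gives (i) for small $\gamma$. The symmetries follow from those of $q$, $\hat v$ and $P$.

For (ii), vectors in $\mathcal G^2$ are invariant under cell exchange. Hence $\mathrm{tr}\,\xi^2=1$ and $\xi=|\phi\rangle\langle\phi|$. Suppose that $\phi\otimes\phi$ lies in a single $\mathcal G^2_s$. Exchanging spins between the two cells shows that all spins of a class have the same pure reduced state. Thus $\phi$ is coherent. This settles regime II.

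In regime I, $\phi^{\otimes3}\in\mathcal G^3$ by (i). If $R_s\phi\ne0$, applying $R_s$ to the third cell gives $\phi\otimes\phi\in\mathcal G_s^2$. Otherwise $\phi\in\mathcal G^1_+\cap\mathcal G^1_-$, so $\phi=a|00\rangle+b|22\rangle$. The plaquette between the cells then forces $ab=0$. ∎

The operators $h$ and $u$ depend continuously on the parameters, including $\gamma=0$ in regime II. The kernels have constant dimension. The compactness arguments below therefore give uniform constants.

Until the proof of (e), all coefficients in (4) are positive. On coherent states we can then write $W=\sum_aZ_a(\xi)^2$, with at most three Hermitian, number-conserving one-cell operators $Z_a$.

The zeros of $W$ are the $U(1)$ orbits of two complex-conjugate states $\phi_\pm$ of density $\rho$:

- In regime I, they are the states (3) with $z=\sqrt{\rho/(1-\rho)}$.
- In regime II, the two legs have phases $\pm\pi/4$ and $\mp\pi/4$ in the frame $u$.

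For $\rho=1/2$ we have $F\phi_\pm\propto\phi_\mp$. The cell chirality $M_j=(\kappa_{2j}-\kappa_{2j+1})/2$ has expectations $\pm m$ in $\phi_\pm$, where
$$
m=\rho(1-\rho)\cos\gamma+o(1).
$$

The zeros in (4) are nondegenerate transversally to the orbits. A coherent state with $W\le C\theta$ can therefore be joined to $\phi_+$ or $\phi_-$ by a path of bounded length in its sheet, on which $W\le C'\theta$. To do so, first correct the densities and the relative phase, then rotate the common phase.

### 2.3 Local energy bounds

For an interval $B$ of $n$ cells, let $H_B^0$ be the sum of $h_j$ over its bonds. For an operator $A$ on $k$ cells, let $A_B$ be its average over ordered $k$-tuples of distinct cells in $B$. Put $Z_B^2=\sum_a(Z_{a,B})^2$.

**Lemma 3.**

*(i) Let $A$ be a bounded operator on $k=2$ or $3$ cells that annihilates $\mathcal G^k$. On any distinct cells of $B$, $A^\dagger A\le CnH_B^0$. Moving a bounded one- or two-cell operator within $B$ changes its expectation by at most $C(n\langle H_B^0\rangle)^{1/2}$.*

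*(ii) If $A$ is Hermitian and $A(\xi)\ge0$ for all $\xi$, then $A_B\ge-C_A/n$.*

*Proof.* An adjacent cell exchange $U_j$ fixes $\ker h_j$, so $\|(1-U_j)\psi\|^2\le C\langle h_j\rangle$. Any transposition $U$ is a product of adjacent exchanges, each used at most twice. The triangle and Schwarz inequalities give
$$
\|(1-U)\psi\|\le C\sum_j\langle h_j\rangle^{1/2}\le C(n\langle H_B^0\rangle)^{1/2}.
$$
At most $k$ transpositions bring $A$ to consecutive cells, where $A^\dagger A\le CH_B^0$ by Lemma 2(i). This proves (i).

For (ii), average the state over cell permutations. By Ref. [14], the $k$-body marginal of a permutation-invariant state on $(\mathbb C^d)^{\otimes n}$ is within trace distance $2kd^2/n$ of a mixture of states $\xi^{\otimes k}$. Here $d=16$. ∎

**Lemma 4.** *Let $n$ be sufficiently large and $\varepsilon$ sufficiently small, depending on $\theta$ and on $A$ or $f$ below.*

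*(i) If a Hermitian two-cell operator $A$ obeys $A(\xi)\le W(\xi)$ on coherent states, then $\sum_{B}w_j\ge n(A_B-\theta)-C_{\theta,A}n^2H_B^0$.*

*(ii) In regime I, $(R_++R_-)_B\ge c-C(nH_B^0+Z_B^2)-\theta$.*

*(iii) If $f$ is continuous and vanishes near $\pm m$, then $f(M_B)\le C_f(nH_B^0+Z_B^2)+\theta$.*

*Proof.* Write $Z^2(\xi)=\sum_aZ_a(\xi)^2$. Lemma 2 and compactness give, for all $\xi$,
$$
w(\xi)\ge A(\xi)-\theta/2-C_{\theta,A}h(\xi),
$$
$$
(R_++R_-)(\xi)\ge c-C[h(\xi)+Z^2(\xi)],
$$
$$
f(M_j(\xi))\le C_f[h(\xi)+Z^2(\xi)].
$$
The second inequality uses $R_s\phi_s\neq0$.

Approximate $f$ uniformly by a polynomial. A polynomial in one-cell averages equals the corresponding average over distinct cells, up to $O(1/n)$. Now apply Lemma 3(ii), and use $h_B\le CnH_B^0$ from Lemma 3(i). For (i), also move each $w_j$, at a cost $C(n\langle H_B^0\rangle)^{1/2}\le\theta/4+C_\theta n\langle H_B^0\rangle$. ∎

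Tile a long interval $I$ by blocks whose lengths lie between $n_\theta$ and $2n_\theta$, with $n_\theta$ large. For small $\varepsilon$, the last term in Lemma 4(i) is absorbed by $H^0/2$. Each bond between blocks costs at most $C\varepsilon$. Hence
$$
\sum_I(h_j+\varepsilon w_j)\ge\tfrac12H_I^0+\varepsilon\sum_B|B|(A_B-2\theta).\tag{5}
$$

Let $e$ be the minimum of $\langle h_j+\varepsilon w_j\rangle$ over infinite-volume states invariant under cell translations. Equation (5) with $A=0$ and the trial state $\bigotimes\phi_+$ give $|e|\le C\theta\varepsilon$. Define
$$
H_I=\sum_I(h_j+\varepsilon w_j-e),\qquad H=\sum_{i=1}^L(p_i+\varepsilon v_i-e/2).
$$
We work with $H$ in place of $\mathcal H$ from now on. Take $A=\sum_aZ_a\otimes Z_a$ in (5) and use convexity of the square. For every interval,
$$
H_I\ge\tfrac12H_I^0+\varepsilon|I|(Z_I^2-C\theta)-C_\theta\varepsilon.\tag{6}
$$
The last term covers short intervals.

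Because $p_i\ge0$, each bond or plaquette term is at least $-C\varepsilon$. Cutting the ladder thus changes a lower bound by only $C\varepsilon$.

### 2.4 Rejoining the ladder

A domain wall will cost an energy of order $\sqrt\varepsilon$. We must show that two open ends can be rejoined for much less. Put
$$
r=\lceil(\theta\varepsilon)^{-1/4}\rceil,\qquad\ell=r^2,\qquad\delta=1/\ell\simeq\sqrt{\theta\varepsilon}.
$$
Note that $\varepsilon r=o(\delta)$. For a block of $r+2$ cells, define $Q_B=r^3H_B^0+Z_B^2/\theta\ge0$. By (6),
$$
Q_B\le2r^3H_B+C.\tag{7}
$$

**Lemma 5.** *Let $\psi$ be a unit vector on an interval ending in $B=\{0,\dots,r+1\}$, with $\langle Q_B\rangle\le C$. Let $Y\ge0$ act on the cells $j\le0$. There is a unit vector $\psi'$ on the interval prolonged to cell $r+\ell$ such that*
$$
\langle Y\rangle_{\psi'}\le C\langle Y\rangle_\psi,\qquad\langle H_{[0,r+\ell]}\rangle_{\psi'}\le C\delta .
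$$
*It is obtained by applying a linear map from cells $1,\dots,r+1$ to cells $1,\dots,r$, and then appending $\ell$ coherent cells. The last of these is $\phi_+$ or $\phi_-$.*

*Proof.* **Selecting a sheet.** In regime I, Lemmas 4(ii) and 3(i) give a sign $s$ with $\langle R_s\rangle\ge c$ on cell $r+1$. Call this projector $R$. In regime II put $R=1$.

Work in the frame of the selected sheet. Let $P_{xy}$ exchange two spins of the same class, and put
$$
k_{jj'}=\sum_{x\in j,\ y\in j'}(1-P_{xy}).
$$
Its kernel is $\mathcal G_s^2$, so $h_j\le Ck_{j,j+1}$. Also, $k^{1/2}\otimes R$ annihilates $\mathcal G^3$. Lemma 3(i) gives
$$
\langle k_{jj'}R\rangle\le Cr\langle H_B^0\rangle\le C\delta,\qquad0\le j<j'\le r.\tag{8}
$$

Let $\Pi$ project cells $1,\dots,r$ onto $\mathcal G_s^r$. For $\nu$ spins with total spin $S$,
$$
\sum_{x<y}(1-P_{xy})=\tfrac\nu2\big(\tfrac\nu2+1\big)-S(S+1),
$$
which is at least $\nu$ off the symmetric subspace. Hence $1-\Pi\le(C/r)\sum_{1\le j<j'\le r}k_{jj'}$. By (8), the vector $\psi_1=\Pi R\psi$ satisfies
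$$
\|\psi_1-R\psi\|^2\le C/r,\qquad\|\psi_1\|^2\ge c.
$$

Since $\Pi R$ commutes with $Y$, we have $\langle\psi_1|Y|\psi_1\rangle\le\langle Y\rangle_\psi$. It also commutes with $\sum_{j=1}^rk_{0j}$. Permutation symmetry and (8) then give
$$
\langle\psi_1|k_{01}|\psi_1\rangle\le\frac1r\sum_{j=1}^r\langle k_{0j}R\rangle_\psi\le C\delta.\tag{9}
$$

**A graded measurement.** Choose $a_1=a_2=1$ and $a_{r-1}=a_r=0$, with $a_j$ linear in between. Let $\mathbf n$ specify one direction for each class. For a spin $x$ in cell $j$, put $a_x=a_j$. Define
$$
G_{\mathbf n}=\bigotimes_{x\in[1,r]}\big(|\mathbf n\rangle\langle\mathbf n|+a_x|{-\mathbf n}\rangle\langle-\mathbf n|\big).
$$
The uniform average of $G_{\mathbf n}^2$ acts only on cells $3,\dots,r$. By Schur's lemma it is a scalar on their symmetric subspace.

Apply $G_{\mathbf n}$ to $\psi_1$, project cell $r+1$ onto a vector of an orthonormal basis, and discard that cell. Weight the outcomes by their squared norms, and let $\mathbb E$ denote the resulting probability average. For an operator on cells $j\le2$, the mean expectation equals that in $\psi_1/\|\psi_1\|$. Thus
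$$
\mathbb E\langle Y\rangle\le C\langle Y\rangle_\psi,\qquad\mathbb E\langle k_{01}\rangle\le C\delta .
$$

For spins $x,y$ of one class in cells $1,\dots,r$, Schur's lemma gives
$$
\mathbb E\langle1-P_{xy}\rangle=\frac{\mathrm{tr}[\Pi G_{\mathbf n}(1-P_{xy})G_{\mathbf n}]}{\mathrm{tr}[\Pi G_{\mathbf n}^2]}.
$$
The factor from any other class cancels. Let the class have $\nu\ge2r$ spins, and let $e_k$ be the elementary symmetric polynomials in their $a_x^2$. Evaluate the traces on the symmetric states with $k$ spins along $-\mathbf n$.

The denominator is $\sum_ke_k/\binom\nu k\ge1$. The mean of $a_x^2$ is at most $1/2$, so Maclaurin's inequality gives $e_k\le2^{-k}\binom\nu k$. The numerator is therefore at most
$$
(a_x-a_y)^2\sum_{k\ge1}\frac{e_{k-1}}{\binom\nu k}\le\frac{(a_x-a_y)^2}{\nu}\sum_{k\ge1}k^22^{1-k}.
$$
For neighboring cells this is $O(r^{-3})$. Together with (9),
$$
\mathbb E\langle H^0_{[0,r]}\rangle\le C\delta.\tag{10}
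$$

Cells $r-1$ and $r$ are now exactly in the coherent state $\mathbf n$. On them, $\sum_aZ_a\otimes Z_a$ has expectation $W(\mathbf n)$. By Lemma 3(i) and (10), moving this operator to cells $1,2$ changes its mean by $O(r^{-1/2})$. There it is evaluated in the permutation-symmetric vector $\psi_1$. Consequently
$$
\mathbb E\,W(\mathbf n)\le C\langle\psi_1|Z^2_{[1,r]}|\psi_1\rangle+o(1)\le C\langle Z_B^2\rangle_\psi+o(1)\le C\theta .
$$
The second step uses $\psi_1=R\psi+o(1)$ and the fact that $R$ commutes with $Z^2_{[1,r]}$. By Markov's inequality, a single outcome satisfies the bounds on $Y$, $H^0_{[0,r]}$ and $W$, with larger constants.

**The bridge.** Append $\ell$ coherent states, equally spaced along the path from $\mathbf n$ to $\phi_\pm$ described in Section 2.2. Each new bond has $\langle h\rangle\le C/\ell^2$ and $\langle\varepsilon w-e\rangle\le C\theta\varepsilon$. The bridge costs at most $C(1/\ell+\theta\varepsilon\ell)\le C\delta$. The first $r$ bonds cost at most $C\delta+C\varepsilon r$. ∎

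Let $E_*\le0$ be the infimum of the lowest eigenvalue of $H_I$ over all intervals. It is finite. Indeed, repeating any vector periodically adds at most $C$ per junction, and by the definition of $e$ the energy per period is nonnegative.

**Lemma 6.** *Suppose that $|I|\ge2r+4$, that $\langle H_I\rangle_\psi\le E_*+C\delta$, and that both end blocks have $\langle Q_B\rangle_\psi\le C$. Then Lemma 5, applied at both ends, yields a vector $\Phi$ with end cells $(\phi_s,\phi_{s'})$ and energy at most $E_*+C\delta$. Furthermore,*
$$
E_*\ge-C\delta,\qquad H\ge-C\delta.\tag{11}
$$

*Proof.* At the right end use
$$
Y=\delta^{-1}(H_{\rm rest}-E_*)+Q_{\rm left}\ge0,
$$
where "rest" denotes the cells $j\le0$. Removing the last bonds raises the energy by at most $C\varepsilon r$, so $\langle Y\rangle\le C$. Then apply the mirror image of Lemma 5 at the left end, with $Y=H_{\rm rest}-E_*$ for the cells remaining on the right. This gives $\Phi$.

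To prove (11), choose $\psi$ with $\langle H_I\rangle\le E_*+\varepsilon$. If $|I|<2r+4$, then $E_*\ge-C\varepsilon r$ and the first bound follows. Otherwise each end block has $\langle H_B\rangle\le C\varepsilon$, since its complement has energy at least $E_*$. By (7), the first part of the lemma applies.

Put $\Phi'=\Phi$ if $s=s'$, and let $\Phi'$ be the complex conjugate of $\Phi$ otherwise. It has the same energy and end cells $(\phi_{s'},\phi_s)$. In the periodic state $\Phi\Phi'\Phi\Phi'\cdots$, each junction is annihilated by $h$. Its energy per period is thus at most $2E_*+C\delta$, and must be nonnegative. The bound on $H$ follows by cutting the ring. ∎

### 2.5 Ground-state energies on the ring

**Lemma 7.** *Let $L$ be even and large.*

*(i) For $\rho=1/2$, the lowest energy of $H$ is at most $C\delta$ in each of the sectors $N=L$ and $N=L\pm1$.*

*(ii) Given $\rho_0$, there are $\rho=\rho_0+O(\sqrt\theta)$ and sectors $N_L$, with $N_L/2L\to\rho_0$, in which the same bound holds.*

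*Proof.* Restrict a translation-invariant minimizer to an interval $I$. Then $\langle H_I\rangle=0$. By (7) and (11), the positive operator
$$
\delta^{-1}(H_I-E_*)+Q_{\rm left}+Q_{\rm right}
$$
has bounded expectation. It conserves particle number, so Markov's inequality selects a vector of definite particle number satisfying the hypotheses of Lemma 6.

The resulting $\Phi$ has energy at most $C\delta$. Its number variance is at most $C(r^2+\ell)\le C\ell$, since only $O(r)$ old cells were altered and the bridges are product states.

**(i)** Let $\widetilde\Phi$ be the complex conjugate of $F\Phi'$. It has the same end cells and energy as $\Phi'$, with the number distribution reflected about half filling. Form a ring from four segments: $\Phi$, a stretch of cells $\phi_{s'}$, $\widetilde\Phi$, and a stretch of cells $\phi_s$. Give the stretches $\ell$ or $\ell+1$ cells each, and choose $|I|$ so that the total length is $L$.

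In this state, $N-L$ is the difference of two independent identically distributed variables, plus a centered binomial variable. Its characteristic function lies between $0$ and $\cos^{8\ell}(t/2)$. The probability of $N=L$ is therefore the largest one, and Chebyshev's inequality makes it at least $c/\sqrt\ell$. Fourier inversion shows that the probabilities of $N=L\pm1$ differ from it by $O(\ell^{-3/2})$.

Let $\Pi_N$ project onto one of these three sectors. For each segment, $Y=H_{\rm segment}-E_*$ is positive, conserves number and has expectation at most $C\delta$. At least one stretch lies outside that segment. Its binomial distribution has all probabilities at most $C/\sqrt\ell$. Hence
$$
\langle\Pi_NY\rangle\le C\delta/\sqrt\ell\le C\delta\langle\Pi_N\rangle .
$$
The four junction operators $h$ still annihilate the projected state. This proves (i).

**(ii)** For each $\rho$, the densities of translation-invariant minimizers form a closed interval. By (6), it lies within $C\sqrt\theta$ of $\rho$. Consider the set of $\rho$ for which this interval has a point $\le\rho_0$, and the set for which it has a point $\ge\rho_0$. Both are closed and nonempty, and they cover a connected range. Thus the interval contains $\rho_0$ for some $\rho$.

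Its endpoints $\rho_\pm$ are attained by ergodic minimizers, because minimizers form a face of the set of invariant states. By the mean ergodic theorem, the vectors selected above from these two states can be taken with densities tending to $\rho_\pm$. Construct $\Phi_\pm$ from them, with lengths in the proportion that gives mean density $\rho_0$.

Conjugating if necessary, both $\Phi_+\Phi_+'$ and $\Phi_-\Phi_-'$ begin and end with $\phi_+$. Join them into a ring, inserting one more cell $\phi_+$ if parity requires it. The energy is at most $C\delta$, and every particle number present is $2L\rho_0+o(L)$. At least one of these sectors has energy at most $C\delta$. ∎

### 2.6 Chiral order and domain-wall energy

We may assume $\tau\le m/10$. An *$n$-window* $B$ consists of the rungs $x,\dots,x+2n-1$, read modulo $L$. Put
$$
M_B=\frac1{2n}\sum_{i=x}^{x+2n-1}(-1)^i\kappa_i,\qquad d_B=\big||M_B|-m\big| .
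$$
These operators commute. We regard them as functions of the configuration $\sigma$ in a product eigenbasis of the $\kappa_i$ and the rung occupations. The phrase "$H\ge E$ on a set" refers to all vectors supported on that set of configurations.

A *chain* of windows is a sequence of windows shifted successively by two rungs. One shift changes $M_B$ by at most $1/n$. This has two consequences.

- **(A)** If all windows of a chain have $d_B<a\le m/2$, their $M_B$ have one sign. Any average of them is then within $a$ of $m$ or of $-m$.
- **(B)** Suppose that a chain has at least $n+1$ members, and one has $d_B\ge a+g$, with $0<g<1$. Then at least $gn/2$ members have $d_B\ge a+g/2$.

**Lemma 8 (initial scale).** *Let $n=\lceil\varepsilon^{-1/2}\rceil$. There is $\Delta=c_\tau/n$, with $c_\tau$ independent of $K\ge2$, such that $H\ge4\Delta$ on $\{d_B\ge\tau\}$ for every $Kn$-window $B$.*

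*Proof.* Translation invariance lets us align $B$ with the cells. Choose a continuous $f\ge0$ that vanishes within $\tau/4$ of $\pm m$ and equals one at distance at least $\tau/2$. For an $n$-window $B'$, (6) and Lemma 4(iii) give
$$
H_{B'}\ge\frac{c'_\tau}{n}f(M_{B'})-\frac{C\theta}{n}.
$$
Average over the $n$ shifted tilings of $B$ by such windows, using (6) for the leftover pieces. This yields
$$
H_B\ge\frac{c'_\tau}{n^2}\sum_{B'\subset B}f(M_{B'})-\frac{CK\theta}{n}.
$$
On $\{d_B\ge\tau\}$, (A) gives a window with $d_{B'}\ge\tau$. By (B), the sum is at least $\tau n/2$.

The rest of the ring is an interval of cells, with at most one additional rung. By (11) it contributes at least $-C\delta$, including the cuts. Thus, on this set,
$$
H\ge\frac1n\Big[\frac{c'_\tau\tau}{2}-CK\theta-C\sqrt\theta\Big].
$$
Take $c_\tau=c_\tau'\tau/16$ and $\theta$ sufficiently small. ∎

**Lemma 9 (change of scale).** *Suppose that $H\ge E$ on $\{d_B\ge a\}$ for every $n$-window $B$. For a chain of between $n+1$ and $5n$ such windows, and $0<g<1$,*
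$$
H\ge E-\frac{C}{g^3n}\quad\text{on }\{\max_Bd_B\ge a+g\}.
$$

*Proof.* For real functions $\eta_B$ with $\sum_B\eta_B^2=1$, the IMS identity reads
$$
\langle\psi|H|\psi\rangle=\sum_B\langle\eta_B\psi|H|\eta_B\psi\rangle+\frac12\sum_{\sigma,\sigma'}\overline{\psi(\sigma)}H_{\sigma\sigma'}\psi(\sigma')\sum_B[\eta_B(\sigma)-\eta_B(\sigma')]^2.\tag{12}
$$
Only configurations in the support of $\psi$ enter.

Let $y_B$ rise linearly from $0$ at $d_B=a$ to $1$ at $d_B=a+g/2$, and be constant beyond these points. Set $\eta_B=y_B/(\sum_{B'}y_{B'}^2)^{1/2}$. By (B), $\sum y_B^2\ge gn/2$ on the specified set.

A plaquette term changes each $y_B$ by at most $2/(gn)$. The last sum in (12) is therefore at most $C/(g^3n^2)$. Only $O(n)$ plaquettes contribute, each with bounded matrix elements and at most 16 entries per row. Finally, $\eta_B\psi$ is supported on $\{d_B\ge a\}$. ∎

**Proof of (a).** Put $n_k=2^kKn$ and $g_k=\tau2^{-k/4}/7$. Starting from Lemma 8, apply Lemma 9 to the chain of $n_k$-windows inside each $n_{k+1}$-window. By (A), the bound passes to the larger window, with its threshold increased by $g_k$. We have
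$$
\sum_kg_k<\tau,\qquad\sum_k\frac{C}{g_k^3n_k}\le\frac{C}{K\tau^3n}\le\Delta,
$$
if $K$ is large enough, depending only on $\tau$.

Stop at the $k$ for which $2n_k\le L/2<4n_k$. Apply Lemma 9 once more, to the windows starting at $x=0,2,\dots,2\lceil L/2\rceil$. If $d_{\max}$ is the largest $d_B$ in this chain, we obtain
$$
H\ge3\Delta\quad\text{on }\{d_{\max}\ge2\tau\}.\tag{13}
$$

Let $\Omega$ be a ground state in a sector covered by Lemma 7. Its energy satisfies $E_0\le C\delta\le\Delta$ for small $\theta$. Use (12) with two Lipschitz functions $\eta_1,\eta_2$ of $d_{\max}$, where $\eta_2=0$ below $2\tau$ and $\eta_2=1$ above $3\tau$. Both conserve $N$, so
$$
E_0\ge E_0\|\eta_1\Omega\|^2+3\Delta\|\eta_2\Omega\|^2-\frac{C}{\tau^2L}.
$$
Therefore
$$
\mathrm{Prob}(d_{\max}\ge3\tau)\le\frac{C}{\tau^2\Delta L}.
$$
For even $L$, $M/L$ is the average of the $M_B$ around the ring. By (A), it lies within $3\tau$ of $\pm m$ whenever $d_{\max}<3\tau$. Replacing $\tau$ by $\tau/4$ proves (a). ∎

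**Proof of (b).** Use one fixed $\tau$ in (13). For odd $L$, shifting a window by $L$ rungs reverses $M_B$. The first and last windows of the chain thus have opposite values, up to $1/n_k$. By (A), every configuration has $d_{\max}\ge2\tau$, so $H\ge3\Delta$ on the whole Hilbert space.

Lemma 7 bounds the half-filled energy at length $L+1$ by $\Delta$. The constant per rung cancels in $\Delta E(L)$. Hence $\Delta E(L)\ge2\Delta\ge c\sqrt\varepsilon$. ∎

### 2.7 The XY sector and the non-chiral side

**Proof of (c).** Lemma 7(i) and (11) bound the charge gap by $C\delta\le C\sqrt{\theta\varepsilon}$. Take $\theta$ small. ∎

**Proof of (d).** The proof of (a) applies to the sectors of Lemma 7(ii). Their value of $m$ differs from $\rho_0(1-\rho_0)\cos\gamma$ by $O(\sqrt\theta)+o(1)$.

For the low-lying levels we follow Ref. [15]. Choose a ground state $\Omega$ of definite momentum, and put $U=\exp[(2\pi\mathrm i/L)\sum_{l,k}k\,n_{lk}]$. Then
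$$
\|U^jHU^{-j}+U^{-j}HU^j-2H\|\le Cj^2/L .
$$
Both $U^{\pm j}\Omega$ have energy at least $E_0$, so each has energy at most $E_0+Cj^2/L$. The momentum of $U^j\Omega$ is shifted by $2\pi jN_L/L$. For irrational $\rho_0$ and large $L$, the momenta with $0\le j<J$ are distinct. ∎

**Proof of (e).** Now a coefficient in (4) is negative. Since $|\zeta_+|+|\zeta_-|\le1/2$, the minimum $W_{\min}$ is attained only when each leg is empty or full. The chirality vanishes there.

By compactness, for every $\tau>0$ there is $\lambda>0$ such that
$$
W\ge W_{\min}+\lambda(M_j(\xi)^2-\tau)
$$
on coherent states, for small $\varepsilon$. Lemma 4(i) and (5) do not use the signs in (4). Apply (5) with $A=W_{\min}+\lambda(M_j\otimes M_j-\tau)$ and $\theta=\lambda\tau$. Convexity gives
$$
\sum_i(p_i+\varepsilon v_i)\ge\frac{\varepsilon L}{2}\Big[W_{\min}+\lambda\Big(\frac{M^2}{L^2}-C\tau\Big)\Big]-C .
$$
A product of minimizing cells gives a half-filled trial state with energy $\frac12\varepsilon L[W_{\min}+o(1)]+O(1)$. If the minimizers are entirely full or empty, fill one half of the ring. Comparing the two bounds gives $\limsup_L\langle M^2\rangle/L^2\le C\tau$ for small $\varepsilon$. ∎

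## 3 Summary and discussions

We have proved that the half-filled $S=1/2$ ladder (1) has chiral long-range order in open regions of its three couplings. The order parameter approaches $1/(2\sqrt{4+t_\perp^2})$ as $\varepsilon\to0$. Part (e) shows that the boundaries, including both sides of the wedge (2), are sharp to leading order.

This confirms the existence of the chiral phase reported in Ref. [2] and removes its condition on the sign of $V_\perp$. For example, at $V_\perp=0$ chiral order occurs whenever $1-V_\parallel=at_\perp^2$, with $a>1/8$ fixed and $t_\perp$ small.

Part (b) establishes the linear growth of $L\Delta E(L)$ that Ref. [2] used as a numerical diagnostic. By part (c), the charge gap is negligible compared with the domain-wall energy as $\varepsilon\to0$. Part (d) gives chiral order together with gapless excitations, as in the scenario of Ref. [1].

Several questions remain open. We have not computed how small $\varepsilon$ must be, so the theorem makes no claim at the point $(t_\perp,V_\parallel,V_\perp)=(0.5,0.6,-1)$ of Ref. [2]. At exactly half filling we bound the charge gap but do not prove that it vanishes. We also do not prove power-law $XY$ correlations or identify the central charge.
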